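\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\id{{\rm I}}
\def\sT{{\sf T}}
\def\prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\sf 1}}
\def\reals{\mathbb{R}}
\def\bbG{\mathbb{G}}
\def\normal{{\sf N}}
\def\cC{{\cal C}}
\def\cG{\mathcal{G}}
\def\sC{{\sf Q}}
\def\ualpha{\underline{\alpha}}
\def\Tr{{\sf Tr}}
\def\val{{\sf Val}}
\def\nCl{{\binom{[n]}{\le 2}}}
\def\nCe{{\binom{[n]}{2}}}

\title{A Short Proof of Degree-Four Sum-of-Squares Lower Bounds for\\
Hidden Clique and Hidden Submatrix Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an Erd\H{o}s-R\'enyi graph on $n$ vertices, the Meka-Wigderson
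witness assigns to each small clique a weight that depends only on its
size. Deshpande and Montanari studied when the resulting degree-$4$ moment
matrix is positive semidefinite, and concluded that the degree-$4$ Sum of
Squares (SOS) relaxation does not detect hidden cliques of size
$c\,n^{1/3}/\log n$.

We give a short and self-contained proof of their positivity theorem. It
rests on an exact identity for the quadratic form of the witness, the usual
bound on the norm of the adjacency matrix, and one tenth moment. It covers
their whole range of parameters and removes the factor $\log n$. One
coefficient in the original statement must be multiplied by $4$: we show
that the statement is false as printed, and that no other factor repairs it.
\end{abstract}

\tableofcontents

\section{Introduction}

For many statistical problems, the weakest signal that can be detected by
exhaustive search is far below the weakest one detected by known efficient
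algorithms. Lower bounds for convex relaxations are one of the few sources
of unconditional evidence that such gaps are real. Their proofs tend to be
long, even in the most basic examples.

One such example is the hidden submatrix problem. We observe a symmetric
matrix $A\in\reals^{n\times n}$ with zero diagonal and, for two known laws
$P_0,P_1$, must decide between the following.
\begin{description}
\item[Hypothesis $H_0$:] The variables $(A_{ij})_{i<j}$ are independent
with law $P_0$.
\item[Hypothesis $H_1$:] A set $\sC\subseteq[n]$ of size $k$ is drawn
uniformly. Given $\sC$, the variables $(A_{ij})_{i<j}$ are independent, with
law $P_1$ if $i,j\in\sC$ and law $P_0$ otherwise.
\end{description}
Taking $P_0$ uniform on $\{+1,-1\}$ and $P_1=\delta_{+1}$ gives the hidden
clique problem \cite{Jer92}. Here exhaustive search succeeds once $k$ exceeds a
constant times $\log n$, whereas the spectral method of Alon, Krivelevich and
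Sudakov \cite{AKS98} needs $k$ of order $\sqrt n$.

Feige and Krauthgamer \cite{FK03} showed that boundedly many rounds of the
Lov\'asz-Schrijver hierarchy do not improve on the order $\sqrt{n}$. Their
feasible solution, or witness, gives the same weight to all cliques of the
same size. Meka and Wigderson \cite{MW13} proposed a witness of this kind for
the Sum of Squares (SOS) hierarchy. The difficulty is to show that it is
positive semidefinite. Up to logarithms, Meka, Potechin and Wigderson
\cite{MPW15} did this for $k\le n^{1/d}$ at degree $d$, and Deshpande and
Montanari \cite{DM15} reached $k\le n^{1/3}$ at degree $4$. An argument of
Kelner, presented in \cite{Bar14}, shows that the exponent $1/3$ is the limit
of this witness.

The proof in \cite{DM15} takes two Schur complements and splits the remaining
block along the three eigenspaces of its expectation. It then estimates
fifteen random matrices, together with several correction terms, mostly by
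the moment method. Hopkins, Kothari and Potechin \cite{HKP15} extended the
eigenspace analysis to higher degrees using representation theory. Kunisky and
Yu \cite{KY22} followed the Schur complement route for Paley graphs, and
obtained there the order $n^{1/3}$ with no logarithm.

More elaborate witnesses give stronger lower bounds for graphs of density $1/2$. At
degree $4$, the order $\sqrt n$ was reached up to logarithms in \cite{HKP15}
and by Raghavendra and Schramm \cite{RS15}, and recently without logarithms
by Xu, Fu, Qiao and Tao \cite{XFQT26}. Barak et al.\ \cite{BHK16} proved the
bound $n^{1/2-o(1)}$ at every fixed degree. These proofs all involve
estimates for families of random matrices with dependent entries, along with a
subspace decomposition or an approximate factorization.

Our purpose is to show how little is needed for the theorem of \cite{DM15}.
We expand the quadratic form of the witness once and complete two squares.
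Every remaining term except one is bounded through the norm of the adjacency
matrix, and the exception requires a single count. There are no Schur
complements, eigenspaces or corrections for coinciding indices. The argument
has two by-products.
\begin{itemize}
\item At edge probability $p$, the witness is shown to be feasible up to the value
$p^{5/2}n^{1/3}/40$. The range in \cite{DM15} is of order
$p^4n^{1/3}/\log n$.
\item The coefficient $\alpha_3=\kappa^3/p^3$ in \cite[Theorem 1]{DM15} has to
be replaced by $4\kappa^3/p^3$. \emph{The statement as printed is false}
(Proposition \ref{prop:constant}). We prove it with this one change, which
does not affect the lower bound for hidden cliques.
\end{itemize}

Section \ref{sec:Main} states the positivity theorem and derives the lower
bounds. Section \ref{sec:Strategy} explains the method and its debts to
earlier work, and Section \ref{sec:Proof} contains the proofs.

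\section{Main results}
\label{sec:Main}

We begin with positivity and then treat the two testing problems.
References to numbered statements of \cite{DM15} are to the arXiv version of
February 2015.

\subsection{Positivity of the Meka-Wigderson witness}

Let $\bbG(n,p)$ be the law of the graph on $[n]=\{1,\dots,n\}$ whose edges
are present independently with probability $p$. For a graph $G$ and a set
$A\subseteq[n]$, put $\cG_A=1$ if $A$ is a clique and $\cG_A=0$ otherwise. Sets of
size at most one count as cliques. Given
$\ualpha=(\alpha_1,\dots,\alpha_4)$ and $\alpha_0=1$, the witness is the
matrix indexed by subsets of $[n]$ of size at most $2$ with entries
\begin{align}
M(G,\ualpha)_{A,B}=\alpha_{|A\cup B|}\,\cG_{A\cup B}\,.
\end{align}
We write $M_\kappa$ for the witness with
$\alpha_r=\kappa^r p^{-\binom r2}$, $1\le r\le 4$, and set
\begin{align}
\kappa_*=\frac{1}{40}\,p^{5/2}\,n^{-2/3}\,.
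\end{align}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, $p\in(0,1]$
and $G\sim\bbG(n,p)$, the following hold with probability at least $1-1/n$.
\begin{itemize}
\item[$(a)$] $M_\kappa\succeq 0$ for every $\kappa\in[0,\kappa_*]$.
\item[$(b)$] $M(G,\ualpha)\succeq 0$ whenever, for some $\kappa\ge0$,
\begin{align}
\alpha_1=\kappa\,,\quad \alpha_2=2\frac{\kappa^2}{p}\,,\quad
\alpha_3=4\frac{\kappa^3}{p^3}\,,\quad \alpha_4=8\frac{\kappa^4}{p^6}\,,\quad
p\ge 3(\kappa\log n)^{1/4}n^{1/6}\,.\label{eq:params}
\end{align}
\end{itemize}
\end{theorem}

Part $(b)$ is Theorem 1 of \cite{DM15}, with an explicit constant in the
condition on $p$, without the restriction
$\kappa\in[\log n/n,\,n^{-2/3}/\log n]$, and with a factor $4$ in $\alpha_3$
where the original has $1$. The last change is forced.

\begin{proposition}\label{prop:constant}
Let $\alpha_1,\alpha_2,\alpha_4$ be as in Eq.~\eqref{eq:params}, with
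$\kappa>0$, and let $\alpha_3=\beta\kappa^3/p^3$.
\begin{itemize}
\item[$(a)$] If $\beta=1$ and $p=1/2$, then $M(G,\ualpha)\not\succeq0$ for
every graph $G$ that has a vertex of degree larger than $1/(2\kappa)$.
\item[$(b)$] If $\beta\ne4$ and $p\in(0,1]$ are fixed, $G\sim\bbG(n,p)$ and
$n\kappa\to\infty$, then $\prob\{M(G,\ualpha)\succeq0\}\to0$.
\end{itemize}
\end{proposition}

For large $n$, the values $p=1/2$ and $\kappa=\log n/n$ satisfy the hypotheses
in \cite{DM15}, so either part contradicts the printed statement. The
discrepancy can be located. The quantity $W_{11}$ of
\cite[Proposition 4.1]{DM15} contains the term
$2n\alpha_2^2/\alpha_1=8n\kappa^3/p^2$, which is lost in Lemma 4.3 there. It
exceeds the quantity $\overline W_{11}\sim n\kappa^3/p^2$ that is meant to
dominate it.

\subsection{A Sum of Squares lower bound for Hidden Clique}

Let $\cC_4(n)$ be the convex set of matrices $X\succeq0$ indexed by $\nCl$,
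with entries in $[0,1]$, such that $X_{\emptyset,\emptyset}=1$ and $X_{A,B}$
depends only on $A\cup B$. The degree-$4$ relaxation of the clique number is
\begin{align}
\val(G;4)=\max\Big\{\sum_{i\in[n]}X_{\{i\},\{i\}}\;:\;X\in\cC_4(n),\;\;
X_{A,B}=0\text{ if }\cG_{A\cup B}=0\Big\}\,.\label{eq:sos}
\end{align}
For a constant $c_*>0$, the associated test returns $T(G)=1$ if
$\val(G;4)>c_*k$, and $T(G)=0$ otherwise.

\begin{corollary}\label{cor:clique}
For $n\ge n_0$ and $G\sim\bbG(n,p)$, with probability at least $1-1/n$ the
matrix $M_{\kappa_*}$ is feasible for \eqref{eq:sos}, and
$\val(G;4)\ge p^{5/2}n^{1/3}/40$.
\end{corollary}
\begin{proof}
The entries of $M_{\kappa_*}$ lie in $[0,1]$ because $\kappa_*\le p^{3/2}$.
The linear constraints hold by construction, and positivity is Theorem
\ref{thm:main}$(a)$. The objective equals $n\kappa_*$.
\end{proof}

\begin{theorem}\label{thm:clique}
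If $n\ge n_0$ and $c_*k\le n^{1/3}/227$, then $T(G)=1$ with probability at
least $1-1/n$, both for $G\sim\bbG(n,1/2)$ and for the same graph with a
hidden clique of size $k$.
\end{theorem}
\begin{proof}
Apply Corollary \ref{cor:clique}, noting that $40\cdot2^{5/2}<227$. Planting
a clique adds edges, which can only remove constraints from \eqref{eq:sos}.
\end{proof}

\subsection{A Sum of Squares lower bound for Hidden Submatrix}

Now take $P_0=\normal(0,1)$ and $P_1=\normal(\mu,1)$ with $\mu>0$. The test
of \cite{DM15} returns $T(A)=1$ exactly when some $X\in\cC_4(n)$ satisfies
\begin{align}
\sum_{i\in[n]}X_{\{i\},\{i\}}\le k\,,\qquad
\sum_{i<j}A_{ij}X_{\{i\},\{j\}}\ge c_*\mu k^2\,.\label{eq:subtest}
\end{align}

\begin{theorem}\label{thm:submatrix}
There is $c=c(c_*)>0$ such that, if
$k\le c\,\min(\mu^{-1},\mu^{-1/2})\,n^{1/3}$, then $T(A)=1$ with high
probability under both $H_0$ and $H_1$.
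\end{theorem}

For each fixed $\mu$ and large $n$, this includes the range
$k\lesssim\mu^{-1}n^{1/3}/\log n$ of \cite{DM15}.

\begin{proof}
Under $H_0$, the pairs with $A_{ij}>0$ form a graph $G\sim\bbG(n,1/2)$. Put
$k_*=n\kappa_*$, $t=\min(1,k/k_*)$ and $X=(1-t)M_0+tM_{\kappa_*}$. With high
probability $X\in\cC_4(n)$, by Corollary \ref{cor:clique}, and
$\sum_{i<j}\max(A_{ij},0)\ge n^2/6$, by the law of large numbers. The first sum
in \eqref{eq:subtest} is $tk_*\le k$. The second is
\begin{align*}
2t\kappa_*^2\sum_{i<j}\max(A_{ij},0)\ge\frac13\,k_*\min(k,k_*)\,,
\end{align*}
which is at least $c_*\mu k^2$ if $c$ is small enough. A sample from $H_1$ is
obtained by increasing some entries of a sample from $H_0$. Since the entries of
$X$ are nonnegative, \eqref{eq:subtest} is preserved.
\end{proof}

\section{Further definitions and proof strategy}
\label{sec:Strategy}

Define symmetric $n\times n$ matrices $a$ and $g$ by
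\begin{align}
a_{ij}=\cG_{\{i,j\}}/p\quad(i\ne j)\,,\qquad a_{ii}=0\,,\qquad
g_{ij}=a_{ij}-1\quad\text{for all }i,j\,.
\end{align}
Thus $|g_{ij}|\le1/p$, and for $G\sim\bbG(n,p)$ the variables
$(g_{ij})_{i<j}$ are independent and centered. Notice that $g_{ii}=-1$. We
need only one further matrix, the symmetric matrix $R$ indexed by $\nCe$ with
entries
\begin{align}
R_{\{i,j\},\{k,l\}}=g_{ik}\,g_{il}\,g_{jk}\,g_{jl}\,.
\end{align}
This formula is used for all pairs, whether or not they intersect.

Three choices keep the proof short. First, we work with the quadratic form
$v^{\sT}M_\kappa v$ and store the pair coordinates of $v$ in a symmetric
matrix $Y$. Because $a$ and $Y$ vanish on the diagonal, sums over distinct
indices become unrestricted sums, and these are ordinary matrix products.

Second, we use the geometric weights of $M_\kappa$. For these weights, the
singleton coordinates $u$ and the row sums $Y\one$ enter the form only through
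one perfect square and through the vector $\xi=u+2Y\one$. What is left is
bounded below by a quadratic form in the two numbers $\|\xi\|$ and $\|Y\|_F$.
For constant $p$, its coefficients have orders
\begin{align*}
\begin{pmatrix}\kappa^{-1}&-\|g\|^2\\-\|g\|^2&\kappa^{-2}\end{pmatrix}\,.
\end{align*}
Since $\|g\|^2$ is of order $n$, this explains the threshold
$\kappa\approx n^{-2/3}$. The weights \eqref{eq:params} are then reached by
averaging.

Third, we do not ask for a sharp bound on $R$. The estimate
$\|R\|\lesssim n^{4/3}$ is enough, and a moment of fixed order gives it.

Several ingredients come from earlier work. The sixteen-term expansion of a
product of four edges is in \cite{DM15}. So are the observations that the
largest terms act through row sums, and that the three-edge terms are
controlled by $\|g\|^2$. Grouping terms by intersection size goes back to
\cite{MW13,MPW15}. Absorbing large terms into squares, as we do with $\xi$, is
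a simple instance of the idea behind the factorization in \cite{BHK16}; an
exact square is also used in \cite{XFQT26}. The bound on $R$ is the moment
method of F\"uredi and Koml\'os \cite{FK81}, applied to such matrices in
\cite{MPW15,DM15} and developed in general in \cite{AMP16}. Our contribution
is the identity of Lemma \ref{lem:identity} and the resulting reduction to two
norms.

\section{Proofs}
\label{sec:Proof}

\subsection{Definitions and notations}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm
of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\one$ for the all-ones
vector. Unless stated otherwise, summation indices run over $[n]$ with no
distinctness condition.

\subsection{Main technical result and proof of Theorem \ref{thm:main}}

The main step is deterministic.

\begin{proposition}\label{prop:det}
Let $G$ be any graph on $[n]$, and let $p\in(0,1]$ and $\kappa\ge0$. Then
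$M_\kappa\succeq0$ provided
\begin{align}
\kappa\|g\|\le\frac p8\,,\qquad \kappa^2\|R\|\le\frac p8\,,\qquad
\kappa^3\|g\|^4\le\frac p2\,.\label{eq:conditions}
\end{align}
\end{proposition}

Randomness enters through the next two lemmas, in which $G\sim\bbG(n,p)$.

\begin{lemma}\label{lem:g}
With probability at least $1-2e^{-n}$, we have $\|g\|\le5\sqrt n/p$.
\end{lemma}

\begin{lemma}\label{lem:R}
For $n\ge12$, with probability at least $1-66^{10}n^{-4/3}$, we have
$\|R\|\le n^{4/3}/p^4$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n$ larger than an absolute constant, both bounds hold with probability
at least $1-1/n$. On this event, every $\kappa\in[0,\kappa_*]$ satisfies
\begin{align*}
\kappa\|g\|\le\frac{p^{3/2}n^{-1/6}}{8}\,,\qquad
\kappa^2\|R\|\le\frac{p}{40^2}\,,\qquad
\kappa^3\|g\|^4\le\frac{5^4}{40^3}\,p^{7/2}\,.
\end{align*}
Hence \eqref{eq:conditions} holds, which proves $(a)$.

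The weights in \eqref{eq:params} are
$\alpha_r=\frac12(2\kappa)^rp^{-\binom r2}$ for $1\le r\le4$, so that
\begin{align*}
M(G,\ualpha)=\tfrac12M_0+\tfrac12M_{2\kappa}\,.
\end{align*}
The condition on $p$ gives $2\kappa\le2p^4n^{-2/3}/(81\log n)\le\kappa_*$.
Thus $(b)$ follows from $(a)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}

The only nonzero entry of $M_0$ is $(M_0)_{\emptyset,\emptyset}=1$, so we may
assume $\kappa>0$. Fix a vector $v$ indexed by $\nCl$, and define
\begin{align}
w=v_\emptyset\,,\qquad u_i=\kappa\,v_{\{i\}}\,,\qquad
Y_{ij}=\tfrac12\kappa^2a_{ij}\,v_{\{i,j\}}\quad(i\ne j)\,,\qquad Y_{ii}=0\,.
\end{align}
Let $y=Y\one$ and $z_i=(gYg)_{ii}$, and put
\begin{gather*}
s=w+\<\one,u\>+\<\one,y\>\,,\qquad \xi=u+2y\,,\\
T_3=\sum_{j,k}g_{jk}\,(Yg)_{jk}\,(gY)_{jk}\,,\qquad
T_4=\sum_{i,j,k,l}Y_{ij}Y_{kl}\,g_{ik}g_{il}g_{jk}g_{jl}\,.
\end{gather*}

\begin{lemma}\label{lem:identity}
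We have
\begin{align}
v^{\sT}M_\kappa v={}&s^2+\frac1\kappa\|\xi\|^2+\frac{2p}{\kappa^2}\|Y\|_F^2
\nonumber\\
&+\xi^{\sT}g\,\xi+2\<\xi,z\>+\frac4\kappa\Tr(YgY)+2\,\Tr(YgYg)+4T_3+T_4\,.
\label{eq:identity}
\end{align}
\end{lemma}
\begin{proof}
The entry $(M_\kappa)_{A,B}$ is $\kappa^{|A\cup B|}$ times the product of
$a_{ij}$ over the two-element subsets $\{i,j\}$ of $A\cup B$. Let $\Sigma_r$
be the sum of $v_Av_B(M_\kappa)_{A,B}$ over the pairs $(A,B)$ with
$|A\cap B|=r$. Since $a_{ij}=pa_{ij}^2$,
\begin{align*}
\Sigma_2=\sum_{i<j}\kappa^2a_{ij}v_{\{i,j\}}^2=\frac{2p}{\kappa^2}\|Y\|_F^2\,.
\end{align*}
For $r=1$, let $i$ be the common vertex. Each of $A,B$ has either zero or one
further vertex, whence
\begin{align*}
\Sigma_1=\frac1\kappa\Big(\sum_iu_i^2+4\sum_{i,j}u_iY_{ij}
+4\sum_{i,j,l}Y_{ij}a_{jl}Y_{il}\Big)
=\frac1\kappa\Big(\|\xi\|^2+4\,\Tr(YgY)\Big)\,.
\end{align*}
The second equality uses $a_{jl}=1+g_{jl}$. For $r=0$,
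\begin{align*}
\Sigma_0={}&w^2+2w\<\one,u\>+2w\<\one,y\>+\sum_{i,k}u_ia_{ik}u_k\\
&+2\sum_{i,k,l}u_iY_{kl}\,a_{ik}a_{il}
+\sum_{i,j,k,l}Y_{ij}Y_{kl}\,a_{ik}a_{il}a_{jk}a_{jl}\,.
\end{align*}
In these formulas, every term with a repeated index contains a diagonal entry
of $a$ or $Y$. Such terms vanish, so the sums are indeed unrestricted.

Substitute $a_{ij}=1+g_{ij}$ in $\Sigma_0$. The terms containing no $g$ add up
to $s^2$. The other terms of the double and triple sums give
\begin{align*}
u^{\sT}g\,u+4\,u^{\sT}g\,y+2\<u,z\>\,.
\end{align*}
The other fifteen terms of the quadruple sum fall into five classes under the
symmetries $i\leftrightarrow j$, $k\leftrightarrow l$ and
$(i,j)\leftrightarrow(k,l)$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccccc}
\hline
Representative & $g_{ik}$ & $g_{ik}g_{il}$ & $g_{ik}g_{jl}$ &
$g_{ik}g_{jk}g_{jl}$ & $g_{ik}g_{il}g_{jk}g_{jl}$\\
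Size of class & $4$ & $4$ & $2$ & $4$ & $1$\\
Sum against $Y_{ij}Y_{kl}$ & $y^{\sT}g\,y$ & $\<y,z\>$ & $\Tr(YgYg)$ & $T_3$
& $T_4$\\
\hline
\end{tabular}
\end{center}
Finally, $u^{\sT}gu+4u^{\sT}gy+4y^{\sT}gy=\xi^{\sT}g\,\xi$ and
$2\<u,z\>+4\<y,z\>=2\<\xi,z\>$. Adding $\Sigma_0$, $\Sigma_1$ and $\Sigma_2$
gives \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Write $\lambda=\|g\|$. Both $\|gY\|_F$ and $\|Yg\|_F$ are at most
$\lambda\|Y\|_F$, and $\|z\|\le\|gYg\|_F\le\lambda^2\|Y\|_F$. By
Cauchy-Schwarz and $|g_{jk}|\le1/p$,
\begin{align*}
|\Tr(YgY)|\le\lambda\|Y\|_F^2\,,\qquad
|\Tr(YgYg)|\le\lambda^2\|Y\|_F^2\,,\qquad
|T_3|\le\frac{\lambda^2}{p}\|Y\|_F^2\,.
\end{align*}
Moreover, $T_4$ is four times the quadratic form of $R$ at $(Y_{ij})_{i<j}$,
so $|T_4|\le2\|R\|\,\|Y\|_F^2$. Dropping $s^2$ from \eqref{eq:identity}, we
obtain
\begin{align*}
v^{\sT}M_\kappa v\ge\Big(\frac1\kappa-\lambda\Big)\|\xi\|^2
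-2\lambda^2\|\xi\|\,\|Y\|_F
+\Big(\frac{2p}{\kappa^2}-\frac{4\lambda}{\kappa}-\frac{6\lambda^2}{p}
-2\|R\|\Big)\|Y\|_F^2\,.
\end{align*}
By the first two conditions in \eqref{eq:conditions}, the coefficient of
$\|\xi\|^2$ is at least $1/(2\kappa)$, and that of $\|Y\|_F^2$ is at least
$(2-\frac12-\frac6{64}-\frac14)\,p/\kappa^2\ge p/\kappa^2$. By the third
condition, the product of these two coefficients is at least $\lambda^4$. The
right-hand side is therefore nonnegative.
\end{proof}

\subsection{Controlling $g$ and $R$}

\begin{proof}[Proof of Lemma \ref{lem:g}]
This is the standard net argument. Let $W=p(g+\id)$. For a unit vector $x$,
\begin{align*}
x^{\sT}Wx=\sum_{i<j}2x_ix_j\big(\cG_{\{i,j\}}-p\big)
\end{align*}
is a sum of independent centered variables. They take values in intervals
whose squared lengths add up to at most $2$. Hoeffding's inequality gives
$\prob\{|x^{\sT}Wx|>2\sqrt n\}\le2e^{-4n}$. The unit sphere has a $1/4$-net of
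size at most $9^n$, and $\|W\|\le2\max_x|x^{\sT}Wx|$ with the maximum taken over
this net \cite[Lemmas 5.2 and 5.4]{Ver12}. Hence $\|W\|\le4\sqrt n$ except with
probability $2\cdot9^ne^{-4n}\le2e^{-n}$. On this event
$p\|g\|\le4\sqrt n+1\le5\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
With the convention $A_{11}=A_1$,
\begin{align*}
\E\,\Tr(R^{10})=\sum_{A_1,\dots,A_{10}\in\nCe}
\E\prod_{t=1}^{10}\;\prod_{i\in A_t,\,j\in A_{t+1}}g_{ij}\,.
\end{align*}
Each product has $40$ factors, so it is at most $p^{-40}$ in absolute value.
Consider one with nonzero expectation. The diagonal entries of $g$ are
constants, and the others are independent and centered. So every pair
$\{i,j\}$ with $i\ne j$ that occurs must occur at least twice, and at most $20$
distinct such pairs occur.

Let $U=A_1\cup\dots\cup A_{10}$. For $j\in U$, let $\tau(j)$ be the first $t$
with $j\in A_t$. Each $j\in U\setminus A_1$ gives two pairs that occur, namely
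$\{i,j\}$ for $i\in A_{\tau(j)-1}$. In both, $j$ is the endpoint with the
strictly larger value of $\tau$, so different vertices $j$ give different
pairs. Thus $2(|U|-2)\le20$, that is, $|U|\le12$.

There are at most $\binom n{12}\binom{12}2^{10}\le66^{10}n^{12}$ sequences with
$|U|\le12$. Therefore
$\E\|R\|^{10}\le\E\,\Tr(R^{10})\le66^{10}n^{12}p^{-40}$. Markov's inequality
gives the claim, since $12-40/3=-4/3$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:constant}}

$(a)$ Here $\alpha_1=\kappa$, $\alpha_2=4\kappa^2$ and $\alpha_3=8\kappa^3$.
Let $i$ have degree $d$, and let $m\le d^2/2$ be the number of edges among
its neighbors. Set $v_{\{i\}}=-4\kappa d$, set $v_{\{i,j\}}=1$ for each
neighbor $j$ of $i$, and let all other coordinates vanish. Then
\begin{align*}
v^{\sT}M(G,\ualpha)v=16\kappa^2d^2\alpha_1-8\kappa d^2\alpha_2+d\alpha_2
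+2m\alpha_3\le4\kappa^2d\,(1-2\kappa d)\,,
\end{align*}
which is negative for $d>1/(2\kappa)$.

\medskip\noindent
$(b)$ Let $L$ be the linear functional on polynomials of degree at most $4$ in
$x_1,\dots,x_n$ that sends a monomial with support $A$ to $\alpha_{|A|}\cG_A$.
If $M(G,\ualpha)\succeq0$, then $L(f^2)\ge0$ for every $f$ of degree at most
$2$. Put $S=\sum_ix_i$ and $k=n\kappa$. By Chebyshev's inequality, with high
probability the number of ordered $r$-cliques is
$(1+o(1))\,n^rp^{\binom r2}$ for each $r\le4$. Since $k\to\infty$, the monomials with a
repeated variable contribute only $O(k^{r-1})$ to $L(S^r)$. Hence
\begin{align*}
L(S^r)=(m_r+o(1))\,k^r\,,\qquad(m_1,m_2,m_3,m_4)=(1,2,\beta,8)\,.
\end{align*}
It follows that
\begin{align*}
\sum_iL\big(x_i^2(S-2k)^2\big)=L\big(S(S-2k)^2\big)&=(\beta-4+o(1))\,k^3\,,\\
L\big(S^2(S-2k)^2\big)&=(16-4\beta+o(1))\,k^4\,.
\end{align*}
If $\beta\ne4$, one of these two quantities is negative for large $n$. \qed

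\end{document}
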